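\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Dynamic fluctuations in the Kuramoto model]{Dynamic fluctuations of the order parameter and their critical exponent in the supercritical Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the noiseless Kuramoto model, the order parameter of $N$ oscillators keeps fluctuating in time. Its variance, multiplied by $N$, blows up at the synchronization threshold $K_c$. The exponent on the synchronized side has been disputed: Daido's theory gives $1/4$, and later simulations suggested $1/4$ for regularly spaced frequencies and $1$ for independent ones. We start from independent uniform phases and average over a time window whose length is a small power of $N$. We prove that the rescaled variance converges in probability to an explicit constant, and that this constant diverges like $(K-K_c)^{-1/2}$, with the same amplitude for both samplings. The result covers analytic, even, unimodal frequency densities with a quadratic maximum, including the Gaussian and Cauchy laws.
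\end{abstract}

\maketitle

\section{Introduction}

We consider $N$ phase oscillators with mean-field sine coupling and no noise:
\begin{equation}\label{eq:KM}
\dot\theta_j=\om_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad j=1,\dots,N.
\end{equation}
The frequencies $\om_j$ are frozen and sampled from an even unimodal density $g$. Synchronization is measured by the order parameters
\[
Z_N(t)=\frac1N\sum_{j=1}^Ne^{i\theta_j(t)},\qquad r_N(t)=|Z_N(t)|.
\]
Kuramoto \cite{Kur} predicted that for $N=\infty$ the modulus settles at a value $r_*$, which is positive exactly when $K>K_c=2/(\pi g(0))$; see the reviews \cite{Ace,Str}. For finite $N$ it keeps moving, because the oscillators with large frequencies do not lock. The size of this motion is
\[
\chi=N\big(\langle r_N^2\rangle-\langle r_N\rangle^2\big),
\]
where brackets denote a long time average. The problem we address is to find the exponent $\gamma$ in the law $\chi\approx(K-K_c)^{-\gamma}$, as $N\to\infty$ and then $K\downarrow K_c$.

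\medskip
In the physical literature the question goes back to Kuramoto and Nishikawa \cite{KN} and to Daido \cite{Dai}. From an expansion in $N^{-1/2}$, Daido obtained the exponent $1$ below the threshold (see also \cite{HBC,KK}) and $\gamma=1/4$ above it, for the variance of $Z_N$ with regularly spaced frequencies. Hong, Chat\'e, Tang and Park \cite{HCTP} estimated from simulations that $\gamma\simeq1/4$ for regular frequencies and $\gamma\simeq1$ for independent ones. They pointed out that an analytic treatment of the supercritical side was missing. Larger simulations by Park and Park \cite{PP} then put the exponents of the regular case in doubt. Recently Omel'chenko and Gottwald \cite{OG} computed the variance produced by oscillators moving in a frozen mean field. That approximation omits the feedback of the fluctuations on the oscillators, and it stays bounded at $K_c$.

On the rigorous side, the equation for $N=\infty$ is well understood near $K_c$ \cite{Chi,Die} and near its partially locked states \cite{MS,DFG}. Central limit theorems for deterministic mean-field systems on bounded time intervals originate with Braun and Hepp \cite{BH}. They do not reach $\chi$, since a population with uniform initial phases needs a time of order $\log N$ to synchronize at all.

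\medskip
We average over $[T,2T]$, with $T=N^\vartheta$ and $0<\vartheta<1/18$. Theorem \ref{th:fluct} shows that $\chi$ converges in probability and gives the limit. Theorem \ref{th:crit} shows that, for both samplings, this limit satisfies
\[
\chi\sim\Big(2-\frac{\pi^2}6\Big)\frac{4g(0)}{\tau^2\,Kr_*}\quad\text{as }K\downarrow K_c,\qquad\text{where}\quad
\tau=\frac{K_c}2\int_\R\frac{g(0)-g(\om)}{\om^2}\dd\om .
\]
Thus $\gamma=1/2$ whenever $g''(0)<0$. The same exponent holds for Daido's complex variance.

The order of limits matters. Daido's calculation is an expansion in $N^{-1/2}$ at fixed times, so our result corrects it in its own regime. However, $\chi$ is often defined by letting $T\to\infty$ at fixed $N$. We do not prove that this order of limits gives the same value.

\medskip
The proof uses the M\"obius structure of \eqref{eq:KM} \cite{MMS} and the analytic continuation in the frequency due to Ott and Antonsen \cite{OA}. The main difficulty is that the time and the direction in which the system leaves incoherence depend on the same initial phases that produce the later fluctuations. We handle this with a bound on the sampling error that is uniform over all possible mean fields (Proposition \ref{prop:unif}).

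Section \ref{sec:main} states the results. Section \ref{sec:mf} treats the mean-field equation, Section \ref{sec:fluct} the finite system, and Section \ref{sec:crit} the limit $K\downarrow K_c$. The uniform bound is proved in the appendix.

\section{Notations and main results}\label{sec:main}

\subsection{Notations}
\begin{itemize}
\item We fix $\vartheta\in(0,1/18)$ and set $T=N^\vartheta$.
\item $\langle f\rangle=T^{-1}\int_T^{2T}f(t)\dd t$ is the time average, and $V(f)=\langle|f-\langle f\rangle|^2\rangle$.
\item Convolution kernels are supported in $[0,\infty)$, and $\hat k$ is the Laplace transform of $k$.
\item $[u]_t=\sup_{t'\le t}e^{-\nu(t-t')}|u(t')|$, where $\nu>0$ is a small parameter.
\item ``With high probability'' means with probability tending to $1$ as $N\to\infty$.
\end{itemize}
The constants $C,c>0$ never depend on $N$. In \S\ref{sub:near} and Section \ref{sec:crit} they do not depend on $K$ either.

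\subsection{The model}
We assume throughout that, for some $a>0$,
\begin{equation}\label{Hg}\tag{$H_g$}
\left\{\begin{array}{l}
g\text{ is an even probability density, nonincreasing on }[0,\infty),\\[2pt]
g\text{ extends holomorphically to }|\Im\zeta|<2a,\text{ with }|g(\zeta)|\le C(1+|\zeta|^2)^{-1}.
\end{array}\right.
\end{equation}
By analyticity, $g$ is strictly decreasing on $[0,\infty)$. The initial phases are independent, uniform, and independent of the frequencies. The frequencies are either \emph{random}, that is i.i.d.\ with density $g$, or \emph{regular}, that is
\[
\int_{-\infty}^{\om_j}g(\om)\dd\om=\frac{j-1/2}N.
\]

For $K>K_c$, let $h_*=Kr_*$ be the unique positive solution of Kuramoto's equation
\begin{equation}\label{eq:sc}
1=K\int_{-1}^1g(h_*x)\sqrt{1-x^2}\dd x.
\end{equation}
For $\Im\zeta\ge0$ set
\[
W(\zeta)=\sqrt{\zeta^2-h_*^2},\qquad b(\zeta)=\frac{\zeta-W}{h_*}=\frac{h_*}{\zeta+W},
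\]
with the branch $W\sim\zeta$ at infinity. Then $|b|\le1$, $\Im W\ge\Im\zeta$ and $1-b^2=2Wb/h_*$. For real $|\om|>h_*$, both $W$ and $b$ are real, and $W(\om)$ is the mean frequency of a drifting oscillator. With $\Gamma=\R+ia$, define the kernels
\[
k_0(t)=\frac12\int_\Gamma e^{i\zeta t}g\dd\zeta,\qquad k_\pm(t)=\frac12\int_\Gamma(1\pm b^2)e^{iWt}g\dd\zeta\qquad(t\ge0).
\]
They are $O(e^{-at})$, and real by the symmetry $\zeta\mapsto-\bar\zeta$. The \emph{dispersion functions}
\[
D_0=1-K\hat k_0,\qquad D_\pm=1-K\hat k_\pm
\]
are holomorphic in $\Re\lambda>-a$. They govern perturbations of incoherence ($D_0$), and of the amplitude ($D_+$) and phase ($D_-$) of the partially locked state, as in \cite{MS,DFG}.

A \emph{field} is a measurable function $h:\R\to\mathbf C$ with $|h|\le K$. If $h=KZ_N$, then $z=e^{i\theta_j}$ solves
\begin{equation}\label{eq:ric}
\dot z=i\zeta z+\tfrac12\big(h-\bar hz^2\big)
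\end{equation}
with $\zeta=\om_j$. Let $\alpha^h_t(\zeta)$ be the limit, as $s\to-\infty$, of the solution of \eqref{eq:ric} that vanishes at time $s$. It exists for $\Im\zeta>0$ by Lemma \ref{lem:Z}. The \emph{mean-field equation} is
\begin{equation}\label{eq:mf}
h=K\mZ[h],\qquad\text{where}\quad\mZ[h](t)=\int_\Gamma\alpha^h_t(\zeta)g(\zeta)\dd\zeta.
\end{equation}
The operator $\mZ$ is causal, commutes with time shifts and rotations, and preserves real functions.

\subsection{Main results}

\subsubsection{The mean-field orbit}
Our first statement is essentially known, see \cite{Chi,Die} near $K_c$ and \cite{OA} for the Cauchy law. We prove it in Section \ref{sec:mf} because we need it in this particular form.

\begin{prop}\label{prop:mf}
There is $K_1\in(K_c,\infty]$, with $K_1=\infty$ for the Cauchy law, such that the following holds for $K_c<K<K_1$.
\begin{enumerate}
\item In $\Re\lambda\ge0$, the function $D_+$ has no zero, $D_-$ has only a simple zero at $0$, and $D_0$ has only a simple zero $\mu>0$.
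\item Equation \eqref{eq:mf} has a continuous increasing solution $\fh:\R\to(0,h_*)$ such that $\fh(t)\sim e^{\mu t}$ at $-\infty$ and $h_*-\fh(t)=O(e^{-ct})$ at $+\infty$.
\end{enumerate}
\end{prop}

For real $|\om|>h_*$ we define
\begin{equation}\label{eq:m}
m(\om)=0\quad\text{(random case)},\qquad
m(\om)=\lim_{t\to\infty}\left|\frac{\alpha_t^\fh(\om)-ib(\om)}{1+ib(\om)\alpha^\fh_t(\om)}\right|\quad\text{(regular case)}.
\end{equation}
The limit exists by Remark \ref{rem:m}. It measures how much the drifting oscillators remember of the transient $\fh$.

\subsubsection{Fluctuations of the order parameter}
Set
\begin{equation}\label{eq:chi}
\chi_\pm(K)=\frac12\int_{|\om|>h_*}\ \sum_{n\ge1}\frac{(1-b^2)^2\,b^{2n-2}}{|D_\pm(inW)|^2}\,\big(1-m^{2n}\big)\,g(\om)\dd\om .
\end{equation}

\begin{theo}[Dynamic and static fluctuations]\label{th:fluct}
Assume \eqref{Hg} and $K_c<K<K_1$. The following limits hold in probability as $N\to\infty$.
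\begin{enumerate}
\item For both samplings, $N\,V(r_N)\to\chi_+(K)$.
\item For regular frequencies, $N\,V(Z_N)\to\chi_+(K)+\chi_-(K)$.
\item For both samplings,
\[
\sqrt N\big(\langle r_N\rangle-r_*\big)-\frac1{D_+(0)\sqrt N}\sum_{j=1}^N\Big(\sqrt{(1-\om_j^2/h_*^2)_+}-r_*\Big)\longrightarrow0.
\]
\end{enumerate}
\end{theo}

\begin{rem}
With random frequencies, the time variance is self-averaging, while the time mean has a Gaussian shift that depends on the sample. Such a splitting was obtained for noisy rotators on bounded time intervals by Lu\c con \cite{Luc}. The shift in (3) is the one predicted by the self-consistent theory of \cite{HCPT}. Setting $D_+\equiv1$ and $m\equiv0$ in \eqref{eq:chi} gives the formula of \cite{OG}.
\end{rem}

\subsubsection{The critical exponent}

\begin{theo}[Divergence at the threshold]\label{th:crit}
Assume \eqref{Hg}. For both samplings,
\[
\lim_{K\downarrow K_c}Kr_*\,\chi_\pm(K)=\Big(2-\frac{\pi^2}6\Big)\frac{4g(0)}{\tau^2}.
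\]
In particular, if $g''(0)<0$, then
\[
\chi_\pm(K)\sim\Big(2-\frac{\pi^2}6\Big)\frac{2\sqrt{|g''(0)|/\pi}}{\tau^2}\,(K-K_c)^{-1/2}.
\]
\end{theo}

The amplitude is about $0.398$ for the standard Gaussian law and $0.320$ for the standard Cauchy law.

\begin{rem}
The linear equation for the fluctuations that we justify in \S\ref{sub:red} was written down by Daido. As recounted in \cite[Section VI]{NTHA}, he evaluates its kernel by treating the drifting oscillators as uniform rotations. But \eqref{eq:chi} is dominated by frequencies $|\om|$ of order $h_*$, whose motion remains non-uniform as $K\downarrow K_c$. We note that $\gamma=1/2$ is also what the hyperscaling relation $\gamma=\bar\nu-1$ gives with the numerical estimate $\bar\nu\approx3/2$ of the finite-size exponent in \cite{PP}.
\end{rem}

\section{Proof of the mean-field result}\label{sec:mf}

\subsection{Preliminary results}
The flow of \eqref{eq:ric} is the projective action of the solution of
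\begin{equation}\label{eq:M}
\dot M=\frac12\begin{pmatrix}i\zeta&h\\ \bar h&-i\zeta\end{pmatrix}M.
\end{equation}
For real $\zeta$ it consists of M\"obius automorphisms of the unit disc.

\begin{lem}\label{lem:Z}
The limit $\alpha^h$ exists, and for all fields $h,h'$ and all $\zeta\in\Gamma$,
\begin{equation}\label{eq:lip}
|\alpha^h_t(\zeta)-\alpha^{h'}_t(\zeta)|\le C\int_{-\infty}^te^{-a(t-t')}|h-h'|(t')\dd t'.
\end{equation}
Define $\mN_0$ and $\mN_*$ by
\[
\mZ[h]=k_0*h+\mN_0[h],\qquad\mZ[h_*+u]=r_*+k_+*\Re u+ik_-*\Im u+\mN_*[u].
\]
Then $\mN_0[0]=\mN_*[0]=0$ and, for $\nu\le a/4$,
\begin{align}
|\mN_0[h]-\mN_0[h']|(t)&\le C([h]_t+[h']_t)^2\,[h-h']_t,\label{eq:N0}\\
|\mN_*[u]-\mN_*[u']|(t)&\le C([u]_t+[u']_t)\,[u-u']_t.\label{eq:N1}
\end{align}
The constants are uniform for bounded $K$.
\end{lem}

\begin{proof}
For $\zeta\in\Gamma$, a solution of \eqref{eq:ric} satisfies
\[
\tfrac{\mathrm d}{\mathrm dt}|z|^2=-2a|z|^2+(1-|z|^2)\Re(\bar hz).
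\]
Let $q\in(0,1)$ solve $K(1-q^2)=2aq$. The disc $|z|\le q$ is forward invariant. Inside it $\Re(\bar hz)\ge-\frac{\mathrm d}{\mathrm dt}\log(1-|z|^2)$, so $\int_s^t\Re(\bar hz)\ge\log(1-q^2)$. If $z,z'$ are two such solutions for the fields $h,h'$, then $\beta=z-z'$ solves
\[
\dot\beta=\Big(i\zeta-\tfrac12(\bar hz+\bar h'z')\Big)\beta+\tfrac12\Big(h-h'-\overline{(h-h')}\,zz'\Big).
\]
The propagator of this linear equation is at most $(1-q^2)^{-1}e^{-a(t-s)}$ in modulus. This gives the existence of $\alpha^h$ and \eqref{eq:lip}. The same argument works on any line $\Im\zeta=\mathrm{const}>0$.

By \eqref{eq:lip}, $|\alpha^h_t-\alpha^{h'}_t|\le C[h-h']_t$, and in particular $|\alpha^h_t|\le C[h]_t$. We also have $[u]_{t'}\le e^{\nu(t-t')}[u]_t$ for $t'\le t$. Now \eqref{eq:N0} follows from
\[
\alpha_t^h=\frac12\int_{-\infty}^te^{i\zeta(t-t')}\big(h-\bar h(\alpha^h)^2\big)(t')\dd t'.
\]
For $h\equiv h_*$ the fixed point of \eqref{eq:ric} in the disc is $ib$. Moving $\Gamma$ to $\R$ gives
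\begin{equation}\label{eq:static}
\mZ[h_*]=h_*\int_{-1}^1g(h_*x)\sqrt{1-x^2}\dd x=r_*,
\end{equation}
and the first equality holds for any positive constant field. Finally, $\beta=\alpha^{h_*+u}-ib$ solves
\[
\dot\beta=iW\beta+\tfrac12(u+b^2\bar u)-\tfrac12\big(h_*\beta^2+\bar u\beta(\beta+2ib)\big).
\]
Since $\Im W\ge a$ on $\Gamma$, we obtain \eqref{eq:N1} in the same way.
\end{proof}

Suppose that $h$ vanishes on $(-\infty,0)$. Let $z^h_t(\om,\theta)$ be the solution of \eqref{eq:ric} with $\zeta=\om$ and $z_0=e^{i\theta}$, and let $P=g(\om)\dd\om\otimes\mathrm d\theta/2\pi$. By the mean value property, the average of $z^h_t$ over $\theta$ is $\alpha^h_t(\om)$. This function of $\om$ is holomorphic and bounded by $1$ in the closed upper half-plane. Hence
\begin{equation}\label{eq:PZ}
\mZ[h](t)=Pz^h_t\qquad(t\ge0).
\end{equation}
By truncation and \eqref{eq:lip}, $|\mZ[h]|\le1$ for every field.

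\begin{lem}\label{lem:mono}
Let $x>1$, let $\zeta=\om$ be real with $|\om|\ge xh_*$, and let $h'$ be a nondecreasing field with values in $[0,h_*]$. The flow $\Phi_{s,t}$ of \eqref{eq:ric} for $h'$ satisfies $|\Phi_{s,t}(0)|\le2|b|/(1+b^2)$. If $z$ solves \eqref{eq:ric} for any field $h$, with $|z_s|\le1$, then
\[
|z_t-\Phi_{s,t}(z_s)|\le C_x\int_s^t|h-h'|,
\]
where $C_x$ depends only on $x$.
\end{lem}

\begin{proof}
For a constant field in $[0,h_*]$, the flow is a rotation of the hyperbolic disc. As the constant increases, its centre moves monotonically along the geodesic from $0$ to $ib(\om)$. So, if $h'$ is a step function, the hyperbolic distance from $\Phi_{s,t}(0)$ to the current centre never exceeds $d(0,ib)$. Hence $d(0,\Phi_{s,t}(0))\le2d(0,ib)$, which is the first claim. The general case follows by approximation.

Since $|b|\le x-\sqrt{x^2-1}$, we get $|\Phi_{s,t}'|\le C_x$ on the closed disc. The second claim follows by differentiating $\Phi_{t',t}(z_{t'})$ in $t'$.
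\end{proof}

For $h\equiv h_*$ and real $|\om|>h_*$, the change of variable
\begin{equation}\label{eq:v}
v=\frac{z-ib}{1+ibz},\qquad z=ib+\sum_{n\ge1}c_nv^n,\qquad c_n=(1-b^2)(ib)^{n-1},
\end{equation}
turns \eqref{eq:ric} into $\dot v=iWv$.

\begin{rem}\label{rem:m}
The function $\fh$ is integrable at $-\infty$, and $h_*-\fh$ is integrable at $+\infty$. Since $|v|$ is conserved when $h=h_*$, Lemma \ref{lem:mono} shows that $\alpha^\fh_t(\om)$ and the limit in \eqref{eq:m} exist. By complex conjugation, $m$ is even.
\end{rem}

We use the Paley--Wiener theorem in the following form \cite[Chapters 2 and 7]{GLS}. Let $|k(t)|\le Ce^{-at}$ and $2\nu<a$. Assume that in $\Re\lambda\ge-2\nu$ the function $D=1-\hat k$ has at most one zero $\lambda_0$, and that this zero is simple with $\Re\lambda_0>-2\nu$. Then the convolution inverse of $\delta_0-k$ is
\begin{equation}\label{eq:PW}
R=\rho+\frac{e^{\lambda_0t}}{D'(\lambda_0)}\mathbf 1_{t>0},\qquad\int e^{2\nu t}|\rho|(\mathrm dt)<\infty.
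\end{equation}
Here $\rho$ is a measure, and the second term of $R$ is absent if there is no zero.

\subsection{The solution leaving incoherence}\label{sub:unst}
Suppose that Proposition \ref{prop:mf}(1) holds. The dispersion functions tend to $1$ at infinity in $\Re\lambda\ge-a/2$. So \eqref{eq:PW} applies to each of them if $\nu\le a/4$ is small enough. We denote the inverses by $R_0$ and $R_\pm$.

Since $|R_0|*e^{3\mu\cdot}\le Ce^{3\mu t}$, estimate \eqref{eq:N0} shows that
\begin{equation}\label{eq:unst}
\fh=e^{\mu t}+KR_0*\mN_0[\fh]
\end{equation}
is a contracting fixed point problem on the real continuous functions with $|\fh|\le2e^{\mu t}$ on $(-\infty,t_0]$, for $t_0$ sufficiently negative. The fixed point solves \eqref{eq:mf}, and $\fh=e^{\mu t}+O(e^{3\mu t})$. By \eqref{eq:lip} and Picard iteration, it extends to a solution of \eqref{eq:mf} on $\R$. Identity \eqref{eq:unst} persists on $\R$, because the difference of its two sides solves a homogeneous Volterra equation and vanishes near $-\infty$.

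If $\fh(t)\to h_*$, then the convergence is exponential. Indeed, $u=\fh-h_*$ satisfies $u=KR_+*\mN_*[u]$. So $|u(t)|\le C[u]_t^2\le\frac12[u]_t$ for large $t$, and $e^{\nu t}[u]_t$ is eventually constant.

\subsection{Proof of Proposition \ref{prop:mf}}\label{sub:near}
For the standard Cauchy law, the residue at $i$ gives $\mZ[h]=\alpha^h(i)$, $h_*^2=K(K-2)$ and
\[
D_0=\frac{\lambda+1-K/2}{\lambda+1},\qquad D_+=\frac{\lambda+K-2}{\lambda+K-1},\qquad D_-=\frac\lambda{\lambda+K-1}.
\]
Equation \eqref{eq:mf} becomes $\dot\fh=\mu\fh-\fh^3/(2K)$, so $\fh=(e^{-2\mu t}+h_*^{-2})^{-1/2}$. This settles every $K>2$.

We turn to general $g$ and let $K\downarrow K_c$. By \eqref{eq:sc}, $h_*\to0$ and $K-K_c=O(h_*^2)$.

\emph{Zeros.} Let $D_c=1-K_c\hat k_0$. In $\Re\lambda\ge0$, its real part is the Poisson integral of $1-g/g(0)$. So its only zero there is $0$, and $D_c'(0)=\tau>0$. On $\Gamma$ we have $b=O(h_*)$ and $W-\zeta=O(h_*^2)$. Therefore
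\begin{equation}\label{eq:Dc}
D_0,\ D_\pm=D_c+O(h_*^2)\quad\text{uniformly in }\Re\lambda\ge-a/2.
\end{equation}
By Rouch\'e's theorem, each of the three functions has exactly one zero in a fixed half-plane $\Re\lambda\ge-c$. This zero is simple, real and close to $0$, and the function is increasing near $0$. The sign of the zero is thus determined by the following values:
\[
D_0(0)=1-\frac K{K_c}<0,\qquad D_-(0)=1-\frac K{h_*}\int_\Gamma ib\,g\dd\zeta=0,
\]
\[
D_+(0)=-Kh_*\int_{-1}^1xg'(h_*x)\sqrt{1-x^2}\dd x>0.
\]
The last formula comes from differentiating \eqref{eq:static}. This proves (1).

\emph{Monotonicity.} In this paragraph, $\nu$, $R$ and $\rho$ are given by \eqref{eq:PW} for $D_c$. Let $h,h'$ solve \eqref{eq:mf} on $(-\infty,t_0]$, with $|h|,|h'|\le h_*$. We claim that, for $K$ close to $K_c$, the difference $u=h-h'$ satisfies
\begin{equation}\label{eq:graph}
[u-u(t_0)]_{t_0}\le Ch_*^2\,|u(t_0)|.
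\end{equation}
By \eqref{eq:N0}, the function $f=u-K_ck_0*u$ satisfies $[f]_{t_0}\le Ch_*^2[u]_{t_0}$. The difference of $R$ and any of its translates is a finite measure, so we may convolve it with $f$. This gives, for $t\le t_0$,
\[
u(t_0)-u(t)=\rho*f(t_0)-\rho*f(t)+\frac1\tau\int_t^{t_0}f.
\]
Hence $[u-u(t_0)]_{t_0}\le Ch_*^2[u]_{t_0}$, and \eqref{eq:graph} follows.

In particular, two such solutions that meet at $t_0$ coincide before $t_0$. Comparing $\fh$ with the constant solutions shows that it never leaves $(0,h_*)$. For $s>0$, the function $\fh(\cdot+s)-\fh$ is positive near $-\infty$ and cannot vanish. So $\fh$ is increasing. By \eqref{eq:lip} its limit is a positive constant solution, which must be $h_*$. Together with \S\ref{sub:unst}, this proves (2). \qed

\medskip
The function $u=\fh(\cdot+1)-\fh$ is positive and has integral $h_*$. So \eqref{eq:graph} also gives, for $K$ close to $K_c$,
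\begin{equation}\label{eq:slow}
\int_\R|\fh(t+1)-2\fh(t)+\fh(t-1)|\dd t\le Ch_*^3.
\end{equation}

\section{Proof of the fluctuation theorem}\label{sec:fluct}
We fix $K\in(K_c,K_1)$, take $\nu$ as in \S\ref{sub:unst}, and write $\eta=N^{-1/3}$.

\subsection{The sampling error}
Let $P_N$ be the empirical measure of the pairs $(\om_j,\theta_j(0))$, and let $\bar P=\bE P_N$. In the random case $\bar P=P$. In the regular case the distribution functions of the two frequency marginals differ by at most $1/(2N)$. In both cases, integration by parts gives
\begin{equation}\label{eq:kok}
|(\bar P-P)F|\le N^{-1}\sup_\theta\operatorname{TV}\big(F(\cdot,\theta)\big),
\end{equation}
where TV is the total variation in $\om$.

Let $h$ vanish on $(-\infty,0)$, and write $z^h_t=e^{i\Theta^h_t}$ with $\dot\Theta=\om+\Im(he^{-i\Theta})$. The lifted phase $\Theta_t^h$ is increasing in $\om$, and $|\Theta^h_t-\theta-\om t|\le Kt$. Hence, for $t\le2T$,
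\begin{equation}\label{eq:TV}
\Theta^h_t\text{ and }z^h_t\text{ have variation at most }CT\text{ on each unit interval of frequencies.}
\end{equation}
Define $\xi[h](t)=(P_N-P)z^h_t$ for $t\ge0$. Extend $\xi[h]$ and $Z_N$ by $0$ to negative times. By \eqref{eq:PZ}, the field $h_N=KZ_N$ satisfies the exact equation
\begin{equation}\label{eq:exact}
h_N=K\mZ[h_N]+K\xi[h_N].
\end{equation}

\begin{prop}\label{prop:unif}
With high probability, the following holds simultaneously for all $t\in[0,2T]$ and all fields $h,h'$ vanishing on $(-\infty,0)$. First,
\begin{equation}\label{eq:apriori}
|\xi[h](t)|\le C\eta.
\end{equation}
Second, if $e^{-i\vphi}h'$ is nondecreasing with values in $[0,h_*]$ for some $\vphi$, and $\eps=\sup_{[0,t]}|h-h'|$, then
\begin{equation}\label{eq:diff}
|\xi[h](t)-\xi[h'](t)|\le C\Big(T^{3/2}\eps^{1/2}N^{-1/2}\log N+T\eps\eta+T^2\eta^2\Big).
\end{equation}
\end{prop}

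The proof is in Appendix \ref{app}. In the next two subsections we work on this event.

\subsection{Escape from incoherence}
Let
\[
\mG=\Big\{(s,\vphi)\in(N^{-1}\mathbf Z)^2:\ \tfrac{\log N}{3\mu}\le s\le\tfrac{\log N}\mu,\ 0\le\vphi<2\pi\Big\},\qquad t_1=(\log N)^2.
\]
For $(s,\vphi)\in\mG$, define the deterministic field
\[
h^{s,\vphi}(t)=e^{i\vphi}\Big(\fh(t-s)\mathbf 1_{0\le t<t_1}+h_*\mathbf 1_{t\ge t_1}\Big).
\]
It differs from $e^{i\vphi}\fh(\cdot-s)$ by $O(\eta)$, both in $L^\infty(\R)$ and in $L^1(\R)$.

\begin{prop}\label{prop:shadow}
With high probability there is $(s,\vphi)\in\mG$ with $\sup_{t\le2T}|h_N-h^{s,\vphi}|\le CT\eta$.
\end{prop}

\begin{proof}
Write $\xi=\xi[h_N]$ and
\[
A=\frac K{D_0'(\mu)}\int_0^{2T}e^{-\mu t}\xi(t)\dd t=O(\eta).
\]
By \eqref{eq:exact}, \eqref{eq:PW} and \eqref{eq:apriori}, for all $t\le2T$,
\begin{equation}\label{eq:duh}
h_N=KR_0*(\xi+\mN_0[h_N])=Ae^{\mu t}+KR_0*\mN_0[h_N]+O(\eta).
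\end{equation}

\emph{Step 1: the size of $A$.} We have $|h_N(t)|\le C\eta e^{\mu t}$ on $[0,2T]$. While $\eta e^{\mu t}$ is below a small constant, this follows from \eqref{eq:duh}, \eqref{eq:N0} and continuity. Afterwards it follows from $|h_N|\le K$. Apply \eqref{eq:diff} with $h'=0$ and integrate against $e^{-\mu t}$. Since $z^0_t=e^{i\theta+i\om t}$, we get
\[
\frac{D_0'(\mu)}KA=\frac1N\sum_{j=1}^N\frac{e^{i\theta_j(0)}}{\mu-i\om_j}+O(T^2\eta^2).
\]
The error is $o(N^{-1/2})$. By Lindeberg's theorem, $\sqrt NA$ converges in law to a nondegenerate complex Gaussian variable. So $1/\log N\le\sqrt N|A|\le\log N$ with high probability. We may then choose $(s,\vphi)\in\mG$ with
\[
A=e^{i\vphi-\mu s}\big(1+O(1/N)\big),\qquad e^{\mu s}\le2\sqrt N\log N.
\]
Set $u=e^{-i\vphi}h_N-\fh(\cdot-s)$ and $U(t)=\sup_{t'\le t}|u(t')|$. Then $U$ is continuous on $[0,\infty)$ and $U(0)\le C\eta$. Let $s_0$ be a large constant.

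\emph{Step 2: up to time $s+s_0$.} By \eqref{eq:N0}, the nonlinear terms of $e^{-i\vphi}h_N$ and $\fh(\cdot-s)$ differ at time $t'$ by at most
\[
C\big(e^{2\mu(t'-s)}+U(t')^2\,\mathbf 1_{t'\ge0}\big)U(t').
\]
Subtracting the shifted identity \eqref{eq:unst} from \eqref{eq:duh}, we find for $0\le t\le s$
\[
U(t)\le C\eta+Ce^{2\mu(t-s)}U(t)+Ce^{\mu s}U(t)^3.
\]
For $t\le s-s_0$ the second term can be absorbed in the left side. Since $e^{\mu s}\eta^2\to0$, continuity gives $U(s-s_0)\le C\eta$. Then \eqref{eq:exact}, \eqref{eq:lip} and Gronwall's lemma give $U(t_0)\le C\eta$ at $t_0=s+s_0$.

\emph{Step 3: up to time $2T$.} Let $w=\fh(\cdot-s)-h_*$, so that $[w]_t\le Ce^{-c(t-s)}$. By \eqref{eq:N1}, the function $\tilde u=u\mathbf 1_{t>t_0}$ solves
\[
\tilde u=Kk_+*\Re\tilde u+iKk_-*\Im\tilde u+f,\qquad|f(t)|\le C\big(\eta+([w]_t+U(t))U(t)\big)\mathbf 1_{t>t_0}.
\]
Each of $R_\pm$ is the sum of a finite measure and a bounded function. Hence, for $t\le2T$,
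\[
U(t)\le CT\eta+C'e^{-cs_0}U(t)+CT\,U(t)^2,
\]
with $C'$ independent of $s_0$. We absorb the second term again. Since $T^2\eta\to0$, continuity gives $U(2T)\le CT\eta$.
\end{proof}

\subsection{Reduction to independent oscillators}\label{sub:red}
For $(s,\vphi)\in\mG$, define the following functions of $(\om,\theta)$:
\[
X_t=e^{-i\vphi}z_t^{h^{s,\vphi}}-ib(\om),\qquad Y^+=R_+*(\mathbf 1_{t\ge T/2}\Re X),\qquad Y^-=R_-*(\mathbf 1_{t\ge T/2}\Im X)-\kappa.
\]
Here $\kappa(\om,\theta)$ is chosen so that $\langle Y^-\rangle=0$. Let $\Sigma_N=(P_N-P)(ib)$, which depends only on the frequencies. In the regular case $\Sigma_N=O(1/N)$ by \eqref{eq:kok}.

\begin{prop}\label{prop:red}
For the pair $(s,\vphi)$ of Proposition \ref{prop:shadow}, uniformly in $t\in[T,2T]$,
\[
\Re(e^{-i\vphi}Z_N)=r_*+\frac{\Re\Sigma_N}{D_+(0)}+(P_N-P)Y^+_t+o(N^{-1/2}).
\]
The same expansion holds for $r_N$. In the regular case, moreover,
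\[
\Im(e^{-i\vphi}Z_N)=\kappa_N+(P_N-P)Y^-_t+o(N^{-1/2}),
\]
where $\kappa_N$ does not depend on $t$.
\end{prop}

\begin{proof}
Let $y=e^{-i\vphi}Z_N-r_*$. By \eqref{eq:exact},
\[
\Re y=R_+*\Re f,\qquad\Im y=R_-*\Im f,\qquad f=e^{-i\vphi}\xi[h_N]+\mN_*[Ky].
\]
The inversions are legitimate because $y$ and $f$ are bounded and their imaginary parts vanish for $t<0$. On $[T/2,2T]$, Proposition \ref{prop:shadow} gives $[y]_t\le CT\eta$. By \eqref{eq:N1} and \eqref{eq:diff} with $\eps\le CT\eta$, we have on this interval
\[
f(t)=\Sigma_N+(P_N-P)X_t+O(T^2\eta^2\log N).
\]
After convolution, the error is $O(T^3\eta^2\log N)$. This is $o(N^{-1/2})$ because $\vartheta<1/18$. By \eqref{eq:PW}, the values of $f$ before time $T/2$ contribute $O(e^{-\nu T})$ to $\Re y(t)$ for $t\ge T$. They contribute a constant plus $O(e^{-\nu T})$ to $\Im y(t)$. The total mass of $R_+$ is $1/D_+(0)$, and in the regular case $\Sigma_N$ contributes $O(T/N)$ to $\Im y$. Finally, $r_N=r_*+\Re y+O(T^2\eta^2)$.
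\end{proof}

\subsection{Identification of the limit}
Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and scalar product of the real space $L^2([T,2T],\mathrm dt/T)$. The pair $(s,\vphi)$ found above is random, so we need a statement that is uniform over $\mG$.

\begin{prop}\label{prop:var}
Let $S^\pm=\sqrt N(P_N-P)Y^\pm$. Then, in probability,
\[
\max_{(s,\vphi)\in\mG}\Big(\big|\|S^\pm\|^2-\chi_\pm\big|+|\langle S^\pm\rangle|\Big)\longrightarrow0.
\]
\end{prop}

\begin{proof}
Fix $(s,\vphi)\in\mG$ and a sign, and write $Y=Y^\pm$. All estimates below are uniform over $\mG$.

\emph{Step 1: $Y$ is bounded.} For $t\ge t_1$, the phase $\psi$ of $X_t+ib$ solves $\dot\psi=\om-h_*\sin\psi$. Hence $h_*\Im X=\Re W-\dot\psi$. This circle flow has rotation number $\Re W$, so the integral of $\Im X$ over any subinterval of $[t_1,\infty)$ is at most $2\pi/h_*$ in modulus. By \eqref{eq:PW}, $|Y_t|\le C$.

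\emph{Step 2: locked oscillators.} Let $|\om|\le h_*-T^{-1/2}$. After time $t_1$, the ratio $X_t/(X_t+ib-i/b)$ is proportional to $e^{iWt}$, and $\Im W\ge cT^{-1/4}$. Given $\om$, the phase at time $t_1$ has density at most $e^{Kt_1}$. So, outside a set of $\theta$ of measure $Ce^{Kt_1-\sqrt T}$, it lies at distance at least $e^{-\sqrt T}$ from the unstable point $i/b$. For such $\theta$, $|X_t|\le Ce^{-cT^{3/4}}$ for all $t\ge T/2$.

\emph{Step 3: drifting oscillators.} Let $|\om|\ge h_*+T^{-1/2}$, so that $|W|\ge cT^{-1/4}$. By \eqref{eq:v}, for $t\ge t_1$,
\[
X_t=\sum_{n\ge1}c_nv^ne^{inWt},
\]
where $v=v(\om,\theta)$ is the image of $e^{i\theta}$ under a disc automorphism. The average of $v^n$ over $\theta$ is $v_0^n$, where $v_0(\om)$ is the image of $0$. By Lemma \ref{lem:mono}, $|v_0(\om)|$ converges for each $|\om|>h_*$ to the limit appearing in \eqref{eq:m}. Set
\[
\tilde Y_t=\mathbf 1_{|\om|\ge h_*+T^{-1/2}}\,\Re\sum_{n\ge1}a_nv^ne^{inWt},\qquad a_n=\frac{c_n}{D_+(inW)}\ \text{ or }\ a_n=\frac{-ic_n}{D_-(inW)},
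\]
according to the sign. We have $|D_\pm(i\Omega)|^{-1}\le C(1+|\Omega|^{-1})$, $|c_n|\le2(1-|b|)|b|^{n-1}$ and $|c_n/W|=2|b|^n/h_*$. Therefore
\[
|a_n|\le C/n,\qquad\sum_n|a_n|\le C\log T,\qquad\langle\tilde Y\rangle=O(T^{-3/4}).
\]
By \eqref{eq:PW}, $Y=\tilde Y+O(T^{-3/4})$ on $[T,2T]$ for these frequencies. The frequencies not covered by Steps 2 and 3 have mass $O(T^{-1/2})$. Using Step 1 for them, we get
\begin{equation}\label{eq:YY}
P\|Y-\tilde Y\|^2\le CT^{-1/2}.
\end{equation}

\emph{Step 4: second moments.} For $|\om|\ge h_*+T^{-1/2}$, averaging the cross terms in time gives
\begin{equation}\label{eq:sq}
\|\tilde Y\|^2=\frac12\sum_n|a_n|^2+o(1),\qquad\Big\|\int\tilde Y\frac{\mathrm d\theta}{2\pi}\Big\|^2=\frac12\sum_n|a_n|^2|v_0|^{2n}+o(1),
\end{equation}
with errors $O(T^{-3/4}\log^2T)$. Next, let $\|\phi\|=1$ and $\check\phi(\Omega)=\langle\phi\,e^{i\Omega\cdot}\rangle$. Plancherel's identity gives $\int|\check\phi|^2=2\pi/T$. Since $\mathrm dW/\mathrm d\om\ge1$, Minkowski's inequality yields
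\[
\big(P(\tilde Y,\phi)^2\big)^{1/2}\le\sum_n\frac Cn\Big(\int_{|\om|>h_*}|\check\phi(nW)|^2\dd\om\Big)^{1/2}\le CT^{-1/2}.
\]
With \eqref{eq:YY}, this gives
\begin{equation}\label{eq:weak}
\sup_{\|\phi\|=1}P(Y,\phi)^2\le CT^{-1/2}.
\end{equation}

We now pass from $P$ to $\bar P$ in the regular case. By \eqref{eq:TV}, $Y_t$ has variation at most $CT^2$ on unit intervals. Apply \eqref{eq:kok} on $|\om|\le N^{1/3}$; the complement has mass $O(\eta)$. This shows that the integrals of $\|Y\|^2$, $(Y,\phi)^2$ and $\|\int Y\mathrm d\theta/2\pi\|^2$ under $P$ and $\bar P$ differ by $O(\eta)$. For $|\om|>N^{1/3}$, Lemma \ref{lem:mono} gives $|\int X_t\dd\theta|\le C\eta$. So the same argument gives $(\bar P-P)Y_t=O(T^2\eta^2)=o(N^{-1/2})$.

In both cases we may therefore replace $S^\pm$ by
\[
S=N^{-1/2}\sum_{j=1}^N(Y_j-\bE Y_j),\qquad Y_j=Y(\om_j,\theta_j(0)).
\]
The summands are independent, so $\bE\|S\|^2=N^{-1}\sum_j\big(\bE\|Y_j\|^2-\|\bE Y_j\|^2\big)$. In the random case $\|\bE Y_j\|^2\to0$ by \eqref{eq:weak}. In the regular case $\bE Y_j$ is the average over $\theta$. By \eqref{eq:YY}, \eqref{eq:sq} and dominated convergence, $\bE\|S\|^2\to\chi_\pm$ in both cases.

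\emph{Step 5: concentration.} We use Talagrand's inequality in the form of Klein and Rio \cite[Theorems 1.1 and 1.2]{KR}. Let $S$ be a sum of independent centred vectors of norm at most $B$ in a separable Hilbert space, and let $\sigma^2=\sup_{\|\phi\|=1}\bE(S,\phi)^2$. Then, for $x>0$,
\[
\mathbf P\big(\big|\|S\|-\bE\|S\|\big|\ge x\big)\le2\exp\Big(-\frac{x^2}{2\sigma^2+4B\,\bE\|S\|+3Bx}\Big).
\]
Here $B\le CN^{-1/2}$ and $\sigma^2\le CT^{-1/2}$. So the variance of $\|S\|$ tends to $0$, and $\bE\|S\|\to\sqrt{\chi_\pm}$. For fixed $x>0$ the probability above is at most $2e^{-c_x\sqrt T}$. Bernstein's inequality gives the same bound for $\mathbf P(|(S,1)|\ge x)$. Since $\mG$ has $O(N^3)$ elements, a union bound ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fluct}]
By Propositions \ref{prop:red} and \ref{prop:var}, up to errors tending to $0$ in probability,
\[
N\,V(r_N)=\|S^+\|^2-\langle S^+\rangle^2=\chi_+,\qquad\sqrt N(\langle r_N\rangle-r_*)=\sqrt N\,\Re\Sigma_N/D_+(0).
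\]
Since $\Re(ib(\om))=\sqrt{(1-\om^2/h_*^2)_+}$, this proves (1) and (3). For (2), add the variances of the real and imaginary parts of $e^{-i\vphi}Z_N$.
\end{proof}

\section{Proof of the critical asymptotics}\label{sec:crit}
Near $K_c$, the transient $\fh$ is slow compared with the period of the relevant drifting oscillators. We first deduce that they keep no memory of it.

\begin{lem}\label{lem:adia}
In the regular case, $m(xh_*)\to0$ as $K\downarrow K_c$, for every $x>1$.
\end{lem}

\begin{proof}
Let $\om=xh_*$; constants may depend on $x$. Set $\fh_1(t)=\int_{-1}^1(1-|t'|)\fh(t-t')\dd t'$. This field is increasing with values in $(0,h_*)$, and $\int|\fh_1-\fh|\le h_*$. By Lemma \ref{lem:mono}, replacing $\fh$ by $\fh_1$ in \eqref{eq:m} gives a number $m_1=m+O(h_*)$. The function $\ddot\fh_1$ is the second difference in \eqref{eq:slow}. Hence
\[
\sup\dot\fh_1\le\int|\ddot\fh_1|\le Ch_*^3,\qquad\int\dot\fh_1^2\le Ch_*^4.
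\]

Define $W_t$ and $b_t$ with $\fh_1(t)$ in place of $h_*$, so that $ch_*\le W_t\le Ch_*$. Apply the change of variable \eqref{eq:v}, with $b_t$, to $\alpha^{\fh_1}_t(\om)$. Then $v\to0$ at $-\infty$, $|v|\to m_1$ at $+\infty$, and
\[
\dot v=iW_tv-ip(1+v^2),\qquad p=\frac{\dot b_t}{1-b_t^2}=\frac{\om\dot\fh_1}{2W_t^2}.
\]
It follows that
\[
\tfrac{\mathrm d}{\mathrm dt}\log(1-|v|^2)=2p\Im v=\frac{2p}{W_t}\big(p\Im(v^2)-\Re\dot v\big).
\]
We integrate over $\R$, by parts in the last term. Since $p\to0$ at $\pm\infty$,
\[
|\log(1-m_1^2)|\le2\int\Big(\frac{p^2}{W_t}+\Big|\frac{\mathrm d}{\mathrm dt}\frac p{W_t}\Big|\Big)\le C\int\Big(\frac{\dot\fh_1^2}{h_*^3}+\frac{|\ddot\fh_1|}{h_*^2}\Big)\le Ch_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
By \eqref{eq:Dc} and Cauchy's estimate, $\Re D_\pm'\ge\tau/2$ in a fixed neighbourhood of $0$, for $K$ close to $K_c$. Moreover $D_\pm(0)$ is real, and $D_c$ does not vanish elsewhere on the imaginary axis. Hence
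\begin{equation}\label{eq:low}
|D_\pm(i\Omega)|\ge c\min(1,|\Omega|).
\end{equation}
Since $\sum_n|c_n|^2\le1$, the terms of \eqref{eq:chi} with $n|W|>1$ contribute $O(1)$ to $\chi_\pm$. In the other terms put $\om=h_*x$, so that $W=h_*\sqrt{x^2-1}$ and $b=x-\sqrt{x^2-1}$. Using evenness and $|c_n|=2Wb^n/h_*$, we get
\[
h_*\chi_\pm=O(h_*)+4\int_1^\infty\sum_{n\ge1}\mathbf 1_{nW\le1}\,\frac{b^{2n}}{n^2}\,\frac{(nW)^2}{|D_\pm(inW)|^2}\,\big(1-m^{2n}\big)\,g(h_*x)\dd x.
\]
By \eqref{eq:low}, the summand is at most $Cb^{2n}/n^2$. By \eqref{eq:Dc} and Lemma \ref{lem:adia}, it converges for fixed $(x,n)$ to $g(0)b^{2n}/(\tau n)^2$. Since $x=(b+1/b)/2$,
\[
\int_1^\infty b^{2n}\dd x=\frac1{4n^2-1},\qquad\sum_{n\ge1}\frac1{n^2(4n^2-1)}=\sum_{n\ge1}\Big(\frac4{4n^2-1}-\frac1{n^2}\Big)=2-\frac{\pi^2}6.
\]
Dominated convergence gives the first claim. If $g''(0)<0$, then \eqref{eq:sc} gives
\[
h_*^2\sim\frac{16\,(K-K_c)}{\pi K_c^2\,|g''(0)|},
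\]
and the second claim follows.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:unif}}\label{app}
Let $L=\lceil N^{1/3}\rceil$ and $I_k=[k,k+1)$ for $-L\le k<L$. Let $\mathcal F_k$ consist of $0$ and of all functions $\mathbf 1_{I_k}(\om)z^h_t(\om,\theta)$, where $t\le2T$ and $h$ is a field vanishing on $(-\infty,0)$.

\emph{Covering numbers.} Let $M$ solve \eqref{eq:M} with $M(0)=\mathrm{Id}$. For real $\om$,
\[
z^h_t=\frac{M_{11}e^{i\theta}+M_{12}}{\overline{M_{12}}e^{i\theta}+\overline{M_{11}}},\qquad|M_{11}|^2-|M_{12}|^2=1.
\]
The matrix $M$ is entire in $\zeta$, with norm at most $e^{(K+|\Im\zeta|)T}$. So the denominator is at least $e^{-KT}$ in modulus, and the $n$-th Taylor coefficient of $M$ at $k$ has norm at most $2^{-n}e^{(K+2)T}$. For $C_1$ large, the first $C_1T$ coefficients, known to precision $e^{-C_1T}$, therefore determine $z^h_t$ on $I_k$ to precision $e^{-T}\le1/N$. Hence $\mathcal F_k$ contains a $1/N$-net for the uniform norm with at most $e^{CT^2}$ elements.

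\emph{Deviation bound.} Let $F$ be the difference of two elements of the net. Bernstein's inequality gives, with probability at least $1-4e^{-x}$,
\[
|(P_N-\bar P)F|\le C\Big(\sqrt{x\,\bar P|F|^2/N}+x/N\Big).
\]
Take for $x$ a large multiple of $T^2$, and take a union bound over all pairs and all $k$. By \eqref{eq:kok} and \eqref{eq:TV}, replacing $\bar P$ by $P$ changes $\bar PF$ and $\bar P|F|^2$ by $O(T/N)$. So, with high probability, for all $k$ and all $f,f'\in\mathcal F_k$,
\begin{equation}\label{eq:bern}
|(P_N-P)(f-f')|\le C\Big(T\sqrt{P|f-f'|^2/N}+T^2/N\Big).
\end{equation}
By \eqref{Hg} and Chebyshev's inequality, we also have $(P_N+P)(|\om|\ge L)\le C\eta$ with high probability.

\emph{Proof of \eqref{eq:apriori}.} On $I_k$ we have $g\le C/(1+k^2)$. Summing \eqref{eq:bern} over $k$ with $f'=0$ gives
\[
|\xi[h](t)|\le C\big(TN^{-1/2}\log N+T^2\eta^2+\eta\big)\le C\eta.
\]

\emph{Proof of \eqref{eq:diff}.} By the comparison principle for scalar differential equations, both $\Theta^h_t(\om)$ and $\Theta^{h'}_t(\om)$ lie between $\Theta^{h'}_t(\om-\eps)$ and $\Theta^{h'}_t(\om+\eps)$. For $\eps\le1$, \eqref{eq:TV} then gives
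\[
\int_{I_k}|z^h_t-z^{h'}_t|^2\dd\om\le2\int_{I_k}\big(\Theta^{h'}_t(\om+\eps)-\Theta^{h'}_t(\om-\eps)\big)\dd\om\le CT\eps.
\]
For $\eps>1$ the bound $CT\eps$ is trivial. So $P|f-f'|^2\le CT\eps/(1+k^2)$ in \eqref{eq:bern}, and summing over $k$ gives the first and third terms of \eqref{eq:diff}. For $|\om|\ge L$, Lemma \ref{lem:mono} gives $|z^h_t-z^{h'}_t|\le CT\eps$, which accounts for the second term. \qed

\end{document}
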